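\documentclass{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bS}{\mathbf{\Sigma}^0}
\newcommand{\bP}{\mathbf{\Pi}^0}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\bL}{\mathbf{\Lambda}}

\begin{document}

\title{The complexity of a class under the Friedman-Stanley embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Friedman-Stanley embedding takes a countable structure $\cA$ to a labeled tree $T_\cA$, and then to a linear ordering $\cL_\cA$. Gonzalez and Knight showed that $T_\cA$ has a computable $\Pi_\alpha$ Scott sentence iff $\cA$ does, and they found the complexity of the class of trees $T_\cA$ of Scott rank at most $\alpha$. We find the complexity of the image of an arbitrary class $K$. The class of trees coming from $K$ lies at the same level of the effective Borel hierarchy as the set of sequences of pairwise isomorphic members of $K$. If either set is Borel, the two have the same Wadge degree. For the orderings, the level shifts by two and the oracle by two jumps. In particular, for computable $\alpha\geq 3$, $\cL_\cA$ has a computable $\Pi_{2+\alpha}$ Scott sentence iff $\cA$ has a $\emptyset''$-computable $\Pi_\alpha$ Scott sentence. Finally, for limit $\lambda$, the class of trees $T_\cA$ with a $\Pi_\lambda$ Scott sentence is complete coanalytic.
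\end{abstract}

\section{Introduction}

A standard way to show that some countable structures admit no simple classification is to reduce the isomorphism problem for graphs to the isomorphism problem for those structures. Friedman and Stanley \cite{FS} did this for trees and for linear orderings. Their embedding takes a structure $\cA$ to a labeled tree $T_\cA$, the \emph{tree of tuples}, and then to an ordering $\cL_\cA$. We ask how hard it is to recognize the trees and orderings that come from a given class of structures.

Fix a finite relational language $L$, and let $Mod(L)$ be the space of $L$-structures with universe $\omega$. By a \emph{class}, we mean a set of structures with universe $\omega$ that is closed under isomorphism.

\begin{defn}
For a class $K\subseteq Mod(L)$, let $\TT(K)$ be the class of copies of the trees $T_\cA$ for $\cA\in K$, and let $\LL(K)$ be the class of copies of the orderings $\cL_\cA$ for $\cA\in K$. Let
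\begin{align*}
I(K) &= \{(\cA,\cB)\in K^2 : \cA\cong\cB\},\\
I_\omega(K) &= \{(\cA_n)_{n\in\omega}\in K^\omega : \cA_n\cong\cA_0 \text{ for all } n\}.
\end{align*}
We regard these as subsets of $Mod(L)^2$ and $Mod(L)^\omega$.
\end{defn}

By work of Gao \cite{Gao} (see also \cite{GR}, \cite{HTK}), $\TT(K)$ is not Borel when $K$ is the class of all graphs. Gonzalez and Rossegger \cite{GR} computed the Scott complexities of $T_\cA$ and $\cL_\cA$ from that of $\cA$. The work closest to ours is that of Gonzalez and Knight \cite{GK}, who treated two kinds of classes. For a single isomorphism type, they showed that computable $\Pi_\alpha$ Scott sentences pass between $\cA$ and $T_\cA$. For the class $Mod(L)^\alpha$ of structures of Scott rank at most $\alpha$, they showed that the image is complete effective $\Pi_{2\alpha+2}$. In Section 2, we prove a transfer theorem for all classes. Here $\Gamma$ is one of $\Sigma$, $\Pi$, $d$-$\Sigma$.

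\bigskip
\noindent
\textbf{Theorem A}. Let $\alpha\geq 2$ be an $X$-computable ordinal, with $\alpha\geq 3$ if $\Gamma=\Sigma$. For every class $K$, $\TT(K)$ is $X$-effective $\Gamma_\alpha$ iff $I_\omega(K)$ is. In particular, $\TT(K)$ is $X$-effective $\Pi_\alpha$ iff $I(K)$ is.

\bigskip
\noindent
\textbf{Remark}: If $K$ is one isomorphism type, then $I(K)=K\times K$, and we get the first theorem of \cite{GK}. If $K=Mod(L)^\alpha$, then $I(K)$ is defined by ``$\cA\in K$ and $\cA\leq_{\alpha+1}\cB$,'' and we get the upper bound in their second theorem. It also follows that $\TT(K)$ is Borel iff $K$ is Borel and has bounded Scott rank.

\bigskip

Theorem A determines the Borel level of $\TT(K)$. In Section 3, we determine its Wadge degree.

\bigskip
\noindent
\textbf{Theorem B}. If one of $\TT(K)$, $I_\omega(K)$ is Borel, then $\TT(K)$, as a subset of the space of labeled trees, is Wadge equivalent to $I_\omega(K)$.

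\bigskip
\noindent
\textbf{Remark}: Theorems A and B cannot be merged into an equivalence by computable reductions. Harrison-Trainor and Montalb\'an \cite{HTM} found a structure $\cA$ with no computable copy such that $T_\cA$ has a computable copy. If $K$ is the isomorphism type of $\cA$, then $\TT(K)$ has a computable member and $I_\omega(K)$ has none. Gonzalez, Harrison-Trainor, and Knight \cite{GHK} recently showed that a $\mathbf{\Delta}^0_\alpha$ operator recovers structures of Scott rank at most $\alpha$ from their trees, and that this is best possible for finite $\alpha$. Our proofs use category quantifiers and lose no jumps.

\bigskip

In Section 4, we pass to the orderings, which are not treated in \cite{GK}.

\bigskip
\noindent
\textbf{Theorem C}. Let $\alpha\geq 3$ be an $X$-computable ordinal, with $\alpha\geq 4$ if $\Gamma=\Sigma$. For every class $K$, $\LL(K)$ is $X$-effective $\Gamma_{2+\alpha}$ iff $I_\omega(K)$ is $X''$-effective $\Gamma_\alpha$.

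\bigskip

Thus, $\cL_\cA$ has a computable $\Pi_{2+\alpha}$ Scott sentence iff $\cA$ has a $\emptyset''$-computable $\Pi_\alpha$ Scott sentence. We show that $\alpha=2$ cannot be allowed, and that for finite $\alpha$ both jumps are needed. We do not determine the exact Wadge degree of $\LL(K)$ for general $K$.

By \cite{GR}, the Scott complexity of $T_\cA$ is always of the form $\Pi_\gamma$. For successor $\gamma$, the trees $T_\cA$ with a $\Pi_\gamma$ Scott sentence form one of the Borel classes described in \cite{GK}. In Section 5, we settle the remaining case.

\bigskip
\noindent
\textbf{Theorem D}. Let $\lambda$ be a countable limit ordinal, and let $K_\lambda$ be the class of graphs with a $\Pi_\lambda$ Scott sentence. Then $K_\lambda$ is complete coanalytic. So are $\TT(K_\lambda)$ and $\LL(K_\lambda)$, which consist of the trees and orderings coming from graphs that themselves have $\Pi_\lambda$ Scott sentences.

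\subsection{Background}

We now define the two embeddings and state the results that we use on Scott sentences and Wadge classes. For Baire category, see \cite{Kechris}.

\subsubsection{Trees and orderings}

A \emph{label of level $n$} is a complete atomic $L$-type $D(x_0,\ldots,x_{n-1})$ that makes the variables distinct. A \emph{labeled tree} is a rooted tree of height $\omega$, given by its predecessor function, with a unary predicate for each label. We require that each node has infinitely many successors, that each node at level $n$ has exactly one label, which is of level $n$, and that this label is implied by the label of each successor. The class $Tr$ of labeled trees is effective $\Pi_2$, so it is a zero-dimensional Polish space.

In $T_\cA$, the root represents the empty tuple. A node representing $\bar a$ is labeled by the atomic type of $\bar a$. Its successors represent the tuples $\bar a,a'$ for $a'\notin\bar a$, each infinitely often.

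An \emph{ordered tree} is a labeled tree in which the successors of each node are densely ordered without endpoints. We order all of the nodes lexicographically, putting each node before its proper extensions. Let $M(T)$ be the set of nodes with this ordering and the labels, but without the predecessor function. The extensions of $\sigma$ form an interval starting at $\sigma$, and
\begin{equation}\label{ext}
\tau \text{ extends } \sigma \iff \sigma\leq\tau \text{ and all nodes in } (\sigma,\tau] \text{ have higher level than } \sigma.
\end{equation}
Fix a computable bijection $\#$ from the labels onto $\{2,3,\ldots\}$. The ordering $\cL(T)$ is obtained from $M(T)$ by replacing each node with label $D$ by a \emph{block} of $\#D$ consecutive elements.

We make $T_\cA$ into an ordered tree $T^<_\cA$ by arranging that among the successors of a node representing $\bar a$, those representing $\bar a,a'$ are dense, for each $a'$. As in \cite{GR}, we let $\cL_\cA=\cL(T^<_\cA)$.

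\subsubsection{Effective Borel sets and Scott sentences}

For computable infinitary formulas and the back-and-forth relations $\leq_\alpha$, see \cite{AK}. A set is $X$-effective $\Sigma_\alpha$ iff membership of $z$ is $\Sigma^0_\alpha$ relative to $X\oplus z$, uniformly in $z$. If membership is uniformly $\Sigma^0_\alpha$ relative to $(X\oplus z)''$, then the set is $X$-effective $\Sigma_{2+\alpha}$. A $d$-$\Sigma_\alpha$ set or sentence is the conjunction of one that is $\Sigma_\alpha$ and one that is $\Pi_\alpha$. We use the next two results in relativized form.

\begin{thm}[Vanden Boom \cite{VB}]\label{VB}
A class is $X$-effective $\Gamma_\alpha$ iff it is axiomatized by an $X$-computable $\Gamma_\alpha$ sentence.
\end{thm}

For $d$-$\Sigma_\alpha$, this follows from the other two cases. If a class has the form $C\cap P$, then it is also the intersection of the Vaught transform $\exists^*g\,(g\cA\in C)$ with the Vaught transform $\forall^*g\,(g\cA\in P)$.

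\begin{thm}[Alvir, Knight, McCoy \cite{AKM}]\label{AKM}
Let $\alpha\geq 2$. If $\cA$ has an $X$-computable $\Pi_\alpha$ Scott sentence, then the orbit of each tuple is defined by an $X$-computable $\Sigma_\beta$ formula, for some $\beta<\alpha$.
\end{thm}

Following Montalb\'an \cite{M}, we say that $\cA$ has \emph{Scott rank at most $\alpha$} if it has a $\Pi_{\alpha+1}$ Scott sentence. In this case, $\cA\leq_{\alpha+1}\cB$ iff $\cA\cong\cB$. For $X$-computable $\alpha\geq 1$, the relation $\leq_\alpha$ is $X$-effective $\Pi_{2\alpha}$, and $Mod(L)^\alpha$ is $X$-effective $\Pi_{2\alpha+2}$. For the language of graphs, $Mod(L)^\alpha$ is complete at this level \cite[Section 4]{GK}.

\subsubsection{Wadge classes}

We write $A\leq_W B$ if $A$ is a continuous preimage of $B$. For pointclasses $\bL$ and $\bG_0$, let $S_\xi(\bL,\bG_0)$ consist of the sets
\begin{equation}\label{sep}
\bigcup_{p\geq 1}(A_p\cap C_p)\ \cup\ \Big(A_0\setminus\bigcup_{p\geq 1}C_p\Big),
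\end{equation}
where the $C_p$ are pairwise disjoint $\bS_\xi$ sets, $A_p\in\bL$ for $p\geq 1$, and $A_0\in\bG_0$.

\begin{defn}
The \emph{described} pointclasses are generated as follows.
\begin{enumerate}
\item The pointclass $\{\emptyset\}$ and its dual, which contains only the whole space, are described, with level $\infty$.
\item If $1\leq\xi<\omega_1$ and $\bG_0,\bG_1,\ldots$ are described with levels at least $\xi$, then $S_\xi(\bigcup_{p\geq 1}\bG_p,\bG_0)$ is described, with level $\xi$.
\end{enumerate}
\end{defn}

Described pointclasses are closed under continuous preimages. Hence, one that does not contain $\emptyset$ contains only the whole space.

\begin{thm}[Louveau, Saint Raymond \cite{LSR}; see {\cite[Theorem 5.1.3]{Lec}}]\label{LSR}
Every non-self-dual Wadge class of Borel subsets of $\omega^\omega$ is described.
\end{thm}

The original statement allows complementation at every step. This adds nothing, since the dual of $S_\xi(\bL,\bG_0)$ is obtained by dualizing $\bL$ and $\bG_0$.

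\begin{lem}\label{Wadge}
Let $A$ and $B$ be subsets of non-empty zero-dimensional Polish spaces, with $B$ Borel. If $A$ is in every described pointclass that contains $B$, then $A\leq_W B$.
\end{lem}

\begin{proof}
Both spaces are retracts of $\omega^\omega$, so we may suppose that $A,B\subseteq\omega^\omega$. If $B$ is not self-dual, apply Theorem \ref{LSR} to its Wadge class. If $B$ is self-dual, then the Wadge degrees immediately above $B$ form a non-self-dual pair \cite{VW}. Both of the corresponding pointclasses contain $A$. So $A$ lies strictly below this pair, and $A\leq_W B$ by Wadge's Lemma.
\end{proof}

\section{Transfer of effective complexity}

In this section, we prove Theorem A. We treat ordered trees at the same time, for use in Section 4. So $T$ is either a labeled tree (the \emph{plain case}) or an ordered tree (the \emph{ordered case}). In the ordered case, $T_\cA$ stands for $T^<_\cA$.

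Let $[T]$ be the space of paths through $T$, and let $[\sigma]$ be the set of paths through the node $\sigma$. The labels along a path $p$ give the atomic diagram of a structure $\cA^p\in Mod(L)$. The following fact is used in \cite{HTM} and \cite{GK}.

\begin{lem}\label{generic}
If $\sigma\in T_\cA$ represents the $n$-tuple $\bar a$, then $(\cA^p,0,\ldots,n-1)\cong(\cA,\bar a)$ for comeager many $p\in[\sigma]$.
\end{lem}

\begin{proof}
A path lists distinct elements of $\cA$. For each $a\in\cA$, the paths that list $a$ form a dense open set.
\end{proof}

We begin with the easier direction of Theorem A.

\begin{prop}\label{glue}
There is a Turing operator taking each sequence $\vec\cA=(\cA_n)_{n\in\omega}$ to a tree $T_{\vec\cA}$ such that $T_{\vec\cA}\cong T_\cA$ iff $\cA_n\cong\cA$ for all $n$. Hence, $I_\omega(K)$ is computably reducible to $\TT(K)$.
\end{prop}

\begin{proof}
Identify the roots of the trees $T_{\cA_n}$. In the ordered case, order the successors of the root so that for each $n$ and each $a\in\cA_n$, those representing $a$ are dense. If $\cA_n\cong\cA$ for all $n$, the result is a copy of $T_\cA$. Conversely, suppose $T_{\vec\cA}\cong T_\cA$. By Lemma \ref{generic}, comeager many paths give $\cA$, and for each $n$, non-meager many paths give $\cA_n$. So $\cA_n\cong\cA$.
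\end{proof}

\subsection{Outline for the harder direction}

A generic sequence of paths through $T$ gives a sequence of structures. Suppose that this sequence lies in a $\Pi_\alpha$ subset of $I_\omega(K)$. We show that the generic paths then all give the same structure $\cA$, and that $\cA$ has a $\Pi_\alpha$ Scott sentence \emph{computable in $T$}. By Theorem \ref{AKM}, the orbits of $\cA$ are defined by $T$-computable formulas of lower complexity. A $\Pi_\alpha$ condition on $T$, which quantifies over all such formulas, then guarantees that $T\cong T_\cA$.

For the rest of the section, $Y$ is an oracle that computes the given ordinal $\alpha$. In the plain case, $Y$ also computes $T$. In the ordered case, it computes $M(T)$, but perhaps not the predecessor function. All complexity estimates are uniform in $Y$ and in the indices involved.

\subsection{Forcing}

We first choose a family of open subsets of $[T]$, called \emph{cells}. In the plain case, these are the sets $[\sigma]$, and refinement is extension of nodes. In the ordered case, each interval $J=(a,b)$ or $J=(a,\infty)$ of $M(T)$ gives a cell $[J]$. It consists of the paths through those nodes whose extensions all lie in $J$. Refinement is passage to a subinterval. In both cases, $[T]$ is a cell, and $Y$ computes the names of the cells and the refinement relation.

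\begin{lem}\label{cells}
Cells are non-empty, and each non-empty open subset of a cell contains a refinement of that cell. The relation ``the label $D$ occurs along some path in the cell $c$'' is $Y$-c.e.
\end{lem}

\begin{proof}
The plain case is clear. In the ordered case, let $\nu$ be in $J$ or be the left endpoint of $J$. Then some successor of $\nu$ has all of its extensions in $J$. Indeed, if the right endpoint $b$ extends $\nu$, we take a successor preceding the one that $b$ extends, and otherwise we take any successor. It follows that $[J]\neq\emptyset$, and that $D$ occurs along a path in $[J]$ iff some node in $J$ has a label implying $D$.

A non-empty open subset of $[J]$ contains some $[\nu]$, where all extensions of $\nu$ lie in $J$. If $\rho$ is a successor of $\nu$, then $(\nu,\rho)\subseteq J$ and $[(\nu,\rho)]\subseteq[\nu]$.
\end{proof}

Let $S_\infty$ be the group of permutations of $\omega$, acting on $Mod(L)$. Define a continuous map
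\[
e_T:([T]\times S_\infty)^\omega\rightarrow Mod(L)^\omega,\qquad e_T\big((p_n,g_n)_{n}\big)=(g_n\cA^{p_n})_{n}.
\]
A \emph{condition} is an open subset of the domain that confines finitely many $p_n$ to cells and requires finitely many $g_n$ to extend given finite injections. Conditions are refined coordinatewise.

\begin{defn}
A condition $c$ \emph{forces} a Borel set $B\subseteq Mod(L)^\omega$ if $e_T^{-1}(B)$ is comeager in $c$. It \emph{permits} $B$ if $e_T^{-1}(B)$ is non-meager in $c$. We say that $T$ forces or permits $B$ if the trivial condition does.

A node $\sigma$ \emph{forces} a formula $\psi(x_0,\ldots,x_{n-1})$ if $\cA^p\models\psi(0,\ldots,n-1)$ for comeager many $p\in[\sigma]$. It \emph{permits} $\psi$ if this holds for non-meager many $p\in[\sigma]$.
\end{defn}

\begin{lem}[Definability of forcing]\label{definable}
Let $\beta\geq 1$.
\begin{enumerate}
\item For $Y$-effective $\Sigma_\beta$ sets $B$, ``$c$ permits $B$'' is $\Sigma^0_\beta(Y)$. For $Y$-effective $\Pi_\beta$ sets $B$, ``$c$ forces $B$'' is $\Pi^0_\beta(Y)$.
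\item For $Y$-computable $\Sigma_\beta$ formulas $\psi$, ``$\sigma$ permits $\psi$'' is $\Sigma^0_\beta(Y)$ in the plain case, and $\Sigma^0_{\max(\beta,2)}(Y)$ in the ordered case.
\end{enumerate}
\end{lem}

\begin{proof}
The two statements in (1) are dual, and we prove them by induction on $\beta$. If $B$ is open, then $c$ permits $B$ iff $e_T(c)$ meets $B$. This is witnessed by finitely many labels, occurring along paths in the relevant cells, together with finite extensions of the injections. So it is $Y$-c.e.\ by Lemma \ref{cells}. For $\beta>1$, write $B=\bigcup_iB_i$, where $B_i$ is $\Pi_{\beta_i}$ and $1\leq\beta_i<\beta$. Then $c$ permits $B$ iff some refinement of $c$ forces some $B_i$.

For (2), the same induction shows that it is $\Sigma^0_\beta(Y)$ to say that $\psi$ holds for non-meager many paths in a given cell. This settles the plain case. In the ordered case, $\sigma$ permits $\psi$ iff there are extensions $a<b$ of $\sigma$ such that $\psi$ holds for non-meager many paths in $[(a,b)]$. By (\ref{ext}), extension is $\Pi^0_1(Y)$.
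\end{proof}

\subsection{Coherent trees}

Call a set of successors of a node \emph{large} if it is infinite, in the plain case, or dense among the successors, in the ordered case. Consider the following properties, where $\sigma$ is any node and $n$ is its level.

\bigskip
\noindent
\textbf{Agreement}: If $\sigma$ permits $\psi(x_0,\ldots,x_{n-1})$, then so does every extension of $\sigma$. Equivalently, $\sigma$ forces $\psi$.

\bigskip
\noindent
\textbf{Replication}: If $\sigma$ permits $\exists x_n\big(\bigwedge_{i<n}x_n\neq x_i\ \&\ \psi(x_0,\ldots,x_n)\big)$, then the set of successors of $\sigma$ that permit $\psi$ is large.

\bigskip

These are variants of the agreement, permutation, and replication properties in \cite{GK}. We require replication for formulas, and not just for labels, so that each orbit is represented by a large set of successors.

\begin{defn}
The tree $T$ is \emph{$(Y,\alpha)$-coherent} if Agreement and Replication hold for all $Y$-computable $\Sigma_\beta$ formulas $\psi$ with $1\leq\beta<\alpha$.
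\end{defn}

\begin{lem}\label{coherent}
Every copy of a tree $T_\cA$ is $(Y,\alpha)$-coherent. Being $(Y,\alpha)$-coherent is $\Pi^0_\alpha(Y)$, provided that $\alpha\geq 2$ in the plain case and $\alpha\geq 3$ in the ordered case.
\end{lem}

\begin{proof}
By Lemma \ref{generic}, a node of $T_\cA$ permits $\psi(x_0,\ldots,x_{n-1})$, where $n$ is at most its level, iff the first $n$ entries of the tuple it represents satisfy $\psi$. This gives the first statement.

For the second, fix a $\Sigma_\beta$ formula $\psi$. By Lemma \ref{definable} and (\ref{ext}), each property is a universally quantified implication between $\Sigma^0_{\gamma}(Y)$ statements, where $\gamma=\beta$ in the plain case and $\gamma=\max(\beta,2)$ in the ordered case. So it is $\Pi^0_{\gamma+1}(Y)$, and $\gamma+1\leq\alpha$.
\end{proof}

\begin{lem}\label{identify}
Let $\alpha\geq 2$, and suppose $\cA$ has a $Y$-computable $\Pi_\alpha$ Scott sentence. If $T$ is $(Y,\alpha)$-coherent and $\cA^p\cong\cA$ for comeager many $p\in[T]$, then $T\cong T_\cA$.
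\end{lem}

\begin{proof}
By Theorem \ref{AKM}, each orbit $O$ of tuples of distinct elements is defined by a $Y$-computable formula $\psi_O$ that is $\Sigma_\beta$ for some $\beta<\alpha$. There are only countably many orbits, so a node $\sigma$ at level $n$ permits $\psi_O$ for some orbit $O$ of $n$-tuples. By Agreement, $\sigma$ forces $\psi_O$. Hence $O$ is unique, and we call it $O(\sigma)$.

The label of $\sigma$ is the atomic type of the tuples in $O(\sigma)$. If $\tau$ is a successor of $\sigma$, then a generic path through $\tau$ shows that $O(\tau)$ projects onto $O(\sigma)$. Conversely, let $O'$ be an orbit of $(n+1)$-tuples that projects onto $O(\sigma)$. Then $\sigma$ satisfies the hypothesis of Replication for $\psi_{O'}$, so $O(\tau)=O'$ for a large set of successors $\tau$.

The same statements hold in $T_\cA$, if we assign to each node the orbit of the tuple it represents. We can therefore build an isomorphism level by level, preserving the assigned orbits. In the ordered case, we use the fact that a coloring of $\mathbb{Q}$ by a given countable set of colors, each dense, is unique up to isomorphism.
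\end{proof}

\subsection{Completing the proof of Theorem A}

The next lemma extracts a Scott sentence from a subset of $I_\omega(K)$. The subset need not be invariant, and this will matter in Section 3.

\begin{lem}\label{extract}
Let $\alpha\geq 1$, and suppose $T$ permits a $Y$-effective $\Pi_\alpha$ set $P\subseteq I_\omega(K)$. Then there is some $\cA\in K$ such that $\cA^p\cong\cA$ for comeager many $p\in[T]$, and the isomorphism type of $\cA$ is $Y$-effective $\Pi_\alpha$.
\end{lem}

\begin{proof}
Take a condition $c$ that forces $P$, and take $k\geq 1$ such that $c$ does not restrict coordinate $k$. For $\cB\in Mod(L)$, let $P_\cB$ consist of the sequences $(\cC_n)_n$ such that for comeager many $g\in S_\infty$, the result of replacing $\cC_k$ by $g\cB$ is in $P$. The set $P_\cB$ depends only on the isomorphism type of $\cB$. It is $(Y\oplus\cB)$-effective $\Pi_\alpha$, uniformly, by the induction of Lemma \ref{definable} applied to $S_\infty$. Let
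\[
S=\{\cB\in Mod(L) : c \text{ forces } P_\cB\}.
\]
Then $S$ is closed under isomorphism. By Lemma \ref{definable}, with the oracle $Y\oplus\cB$, it is $Y$-effective $\Pi_\alpha$.

Since $c$ forces $P$ and leaves $(p_k,g_k)$ free, the Kuratowski-Ulam Theorem shows that $\cA^p\in S$ for comeager many $p$. If $\cB,\cB'\in S$, then there is a sequence $(\cC_n)_n$ in $P_\cB\cap P_{\cB'}$. Since $P\subseteq I_\omega(K)$, we have $\cB\cong\cC_0\cong\cB'$ and $\cC_0\in K$. So $S$ is the isomorphism type of a member of $K$.
\end{proof}

Combining Lemma \ref{extract}, Theorem \ref{VB}, and Lemma \ref{identify}, we get the following.

\begin{prop}\label{key}
Let $\alpha\geq 2$. If $T$ is $(Y,\alpha)$-coherent and permits a $Y$-effective $\Pi_\alpha$ set $P\subseteq I_\omega(K)$, then $T\cong T_\cA$ for some $\cA\in K$.
\end{prop}

\begin{prop}\label{upper}
Let $\Gamma$ and $\alpha$ be as in Theorem A in the plain case, and as in Theorem C in the ordered case. If $I_\omega(K)$ is $Y$-effective $\Gamma_\alpha$, then the statement ``$T\cong T_\cA$ for some $\cA\in K$'' is $\Gamma_\alpha$ relative to $Y$, uniformly.
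\end{prop}

\begin{proof}
We give an equivalent statement in each case.
\begin{enumerate}
\item If $I_\omega(K)$ is $\Pi_\alpha$, we say that $T$ is $(Y,\alpha)$-coherent and forces $I_\omega(K)$.
\item If $I_\omega(K)$ is $\Sigma_\alpha$, write it as $\bigcup_iP_i$, where $P_i$ is $\Pi_{\beta_i}$ and $\beta_i<\alpha$. We may take $\beta_i\geq 2$ in the plain case and $\beta_i\geq 3$ in the ordered case. We say that for some $i$, $T$ is $(Y,\beta_i)$-coherent and permits $P_i$.
\item If $I_\omega(K)=C\cap P$, where $C$ is $\Sigma_\alpha$ and $P$ is $\Pi_\alpha$, we say that $T$ is $(Y,\alpha)$-coherent, forces $P$, and permits $C$.
\end{enumerate}
By Lemmas \ref{definable} and \ref{coherent}, these have the right complexity. If $T\cong T_\cA$ with $\cA\in K$, then $T$ is coherent and, by Lemma \ref{generic}, forces $I_\omega(K)$. So the statement holds. The converse is Proposition \ref{key}. To apply it in (3), write $C$ as a union of $\Pi_\alpha$ sets $C_i$, and note that $T$ permits some $C_i\cap P$.
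\end{proof}

\begin{proof}[Proof of Theorem A]
One direction is Proposition \ref{glue}. For the other, apply Proposition \ref{upper} with $Y=X\oplus T$, and add the $\Pi_2$ condition that $T\in Tr$.

For the last statement, note that $(\cA_n)_n\in I_\omega(K)$ iff $(\cA_0,\cA_n)\in I(K)$ for all $n$, and $(\cA,\cB)\in I(K)$ iff $(\cA,\cB,\cB,\ldots)\in I_\omega(K)$.
\end{proof}

\begin{cor}\label{Borel}
The class $\TT(K)$ is Borel iff $K$ is Borel and the Scott ranks of its members have a countable bound. If $K$ is the class of all graphs, then $\TT(K)$ is complete analytic.
\end{cor}

\begin{proof}
By Theorem A, $\TT(K)$ is Borel iff $I(K)$ is Borel, and then $K$ is Borel too. For Borel $K$, the relation $I(K)$ is Borel iff the Scott ranks are bounded \cite[Section 7.1]{BK}. For graphs, $I(K)$ is complete analytic \cite{FS}, and it reduces to the analytic set $\TT(K)$ by Proposition \ref{glue}.
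\end{proof}

\section{The Wadge degree of $\TT(K)$}

In this section, we prove Theorem B. All trees are plain. By Proposition \ref{glue}, $I_\omega(K)\leq_W\TT(K)$, so we may suppose that $I_\omega(K)$ is Borel. By Lemma \ref{Wadge}, it is enough to prove the following.

\begin{prop}\label{described}
If $I_\omega(K)$ is in a described pointclass $\bG$, then so is $\TT(K)$, as a subset of $Tr$.
\end{prop}

We apply category quantifiers by induction on the description. This method has been used to show that Wadge classes are preserved by continuous open surjections; see Selivanov \cite{Sel}, and also \cite{KS}. Here there is a further difficulty. We must also test $T$ for coherence, and each test has to be placed at a step of the description that can absorb it.

\subsection{Three properties of the category quantifier}

Coherence is at least a $\Pi_2$ condition, so closed sets need separate treatment.

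\begin{lem}\label{closed}
If the isomorphism type of $\cA$ is closed in $Mod(L)$, then for each $n$, all $n$-tuples of distinct elements of $\cA$ have the same atomic type.
\end{lem}

\begin{proof}
By closedness, a countably infinite structure whose finite substructures all embed in $\cA$ is isomorphic to $\cA$. By Ramsey's Theorem, we may then suppose that all increasing $n$-tuples in $\cA$ have the same atomic type $D_n$, for each $n$. Let $\cB$ be the structure on $\mathbb{Q}$ in which increasing $n$-tuples have type $D_n$. There is an isomorphism $h:\cB\rightarrow\cA$. Since $h$ takes arbitrarily large values on each interval, we can choose $q_0<\cdots<q_{n-1}$ so that the numbers $h(q_i)$ come in any prescribed order. Hence, $D_n$ is invariant under all permutations of its variables.
\end{proof}

Write $W=Mod(L)^\omega$, $B=I_\omega(K)$, and $\mathbb{S}=\TT(K)$. For a Borel set $C\subseteq W$, let $C^\Delta$ be the set of $T\in Tr$ that permit $C$. We let $\bP_0$ denote the clopen sets, and we let $\bP_{<\xi}=\bigcup_{\eta<\xi}\bP_\eta$.

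\begin{lem}\label{three}\
\begin{enumerate}
\item[(a)] The map $C\mapsto C^\Delta$ preserves countable unions and takes $\bS_\xi$ sets to $\bS_\xi$ sets. Also, $\emptyset^\Delta=\emptyset$ and $W^\Delta=Tr$.
\item[(b)] $(W\setminus B)^\Delta$ is disjoint from $\mathbb{S}$.
\item[(c)] If $P\subseteq B$ is $\bP_\eta$, then there is a $\bP_\eta$ set $Q\supseteq\mathbb{S}$ with $Q\cap P^\Delta\subseteq\mathbb{S}$. For $\eta\leq 1$, we may take $Q=Tr$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (a) and (b) follow from Lemmas \ref{definable} and \ref{generic}. For (c) with $\eta\geq 2$, choose $X$ so that $P$ is $X$-effective $\Pi_\eta$, and let $Q$ be the set of $T$ that are $(X\oplus T,\eta)$-coherent. Then use Lemma \ref{coherent} and Proposition \ref{key}.

If $P$ is closed and $T\in P^\Delta$, then Lemma \ref{extract} gives $\cA\in K$, with closed isomorphism type, such that comeager many paths give $\cA$. By Lemma \ref{closed}, all nodes at level $n$, in $T$ and in $T_\cA$, have the same label. So $T\cong T_\cA$.
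\end{proof}

\subsection{The induction on descriptions}

For Borel sets $F,G\subseteq W$, let $\langle F,G\rangle=F^\Delta\setminus(F\setminus G)^\Delta$. This is the set of trees for which $F$ is non-meager and is contained in $G$ up to a meager set. For Borel sets $A,E,F$, put
\[
U(A,E,F)=\mathbb{S}\cap\langle F,A\cap E\rangle,\qquad V(E,F)=\langle F,E\rangle\setminus\mathbb{S}.
\]
We say that a pointclass \emph{separates} $U$ from $V$ if one of its members contains $U$ and is disjoint from $V$.

\begin{lem}\label{induction}
Let $\xi\geq 1$, and let $\bG$ be described, with level at least $\xi$. Suppose $A\in\bG$, $E\in\bP_\xi$, $F\in\bP_{<\xi}$, and $A\cap E\cap F\subseteq B$. Let $U=U(A,E,F)$ and $V=V(E,F)$.
\begin{enumerate}
\item For some $\bP_\xi$ set $Q\supseteq\mathbb{S}$, $\bG$ separates $U$ from $V\cap Q$.
\item If $E=W$ and $\emptyset\in\bG$, then $\bG$ separates $U$ from $V$.
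\end{enumerate}
\end{lem}

\begin{proof}
We use induction on the description, for all $\xi$ at once. If $\bG=\{\emptyset\}$, then $U=\emptyset$. If $\emptyset\notin\bG$, then $A=W$, so $E\cap F$ is a $\bP_\xi$ subset of $B$. Since $V\subseteq(E\cap F)^\Delta\setminus\mathbb{S}$, Lemma \ref{three}(c) gives $Q$ with $V\cap Q=\emptyset$. This proves (1), and (2) is vacuous.

Now suppose $\emptyset\in\bG=S_\zeta(\bL,\bG_0)$, where $\bL=\bigcup_{p\geq 1}\bG_p$. If $\xi<\zeta$, then $E\cap F\in\bP_{<\zeta}$, and we have $U\subseteq U(A,W,E\cap F)$ and $V\subseteq V(W,E\cap F)$. So (2) for $\zeta$ implies both statements for $\xi$. We may therefore suppose that $\xi=\zeta$.

Write $A$ as in (\ref{sep}), and let $C=\bigcup_pC_p$. Write $C=\bigcup_jD_j$, where each $D_j$ is a $\bP_{<\xi}$ subset of some $C_{p(j)}$. Let $A^j=A_{p(j)}$, and let $\bG^j$ be one of $\bG_1,\bG_2,\ldots$ that contains $A^j$. The sets $H_j=(F\cap D_j)^\Delta$ are $\bS_\xi$, and their union is $H=(F\cap C)^\Delta$. Since $A$ agrees with $A^j$ on $D_j$ and with $A_0$ off $C$, we have
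\begin{align}
U\cap H_j&\subseteq U(A^j,E,F\cap D_j), & V\cap H_j&\subseteq V(E,F\cap D_j),\label{on}\\
U\setminus H&\subseteq U(A_0,E\setminus C,F), & V\setminus H&\subseteq V(E\setminus C,F).\label{off}
\end{align}
The triples $(A^j,E,F\cap D_j)$ and $(A_0,E\setminus C,F)$ satisfy the hypotheses of the lemma, for $\bG^j$ and $\bG_0$ respectively.

We use the following principle, which comes from applying the reduction property of $\bS_\xi$ to a countable family.

\medskip
\noindent
\textbf{Patching}: Suppose that on each of countably many $\bS_\xi$ sets, $\bL$ separates two given sets, and that off their union, $\bG_0$ separates them. Then $\bG$ separates them.

\medskip
\noindent
\textbf{Proof of (1)}. Apply (1) inductively to all of the triples in (\ref{on}) and (\ref{off}). Let $Q$ be the intersection of the resulting $\bP_\xi$ sets. Patching over the sets $H_j$ separates $U$ from $V\cap Q$.

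\medskip
\noindent
\textbf{Proof of (2)}. Here $E=W$. Call $j$ \emph{full} if $\emptyset\notin\bG^j$. In that case, $A^j=W$, so $F\cap D_j\subseteq B$. Lemma \ref{three}(c) then gives a $\bP_{<\xi}$ set $Q_j\supseteq\mathbb{S}$ with $H_j\cap Q_j\subseteq\mathbb{S}$. Both $H_j\cap Q_j$ and $H_j\setminus Q_j$ are $\bS_\xi$. The first is disjoint from $V$, and the second is disjoint from $U$.

First, suppose $\emptyset\in\bL$. Let $Q^*$ be the $\bP_\xi$ set given by (1) for the triple in (\ref{off}). Then $\bL$ separates $U$ from $V$ on each of the following $\bS_\xi$ sets:
\begin{itemize}
\item on $H_j$, for $j$ not full, by (\ref{on}) and the induction hypothesis (2);
\item on $H_j\cap Q_j$, for $j$ full, using the whole space;
\item on $H_j\setminus Q_j$, for $j$ full, and on $Tr\setminus Q^*$, using $\emptyset$.
\end{itemize}
The complement of their union is $Q^*\setminus H$, and there $\bG_0$ separates $U$ from $V$, by (\ref{off}). Patching finishes this case.

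Now suppose $\emptyset\notin\bL$. Then every $j$ is full, and $\emptyset\in\bG_0$, since $\emptyset\in\bG$. Moreover, $A=C\cup A_0$, so $A_0\cap F\subseteq B$. By the induction hypothesis (2), $\bG_0$ separates $U(A_0,W,F)$ from $V(W,F)=V$. On each set $H_j\cap Q_j$, the whole space separates $U$ from $V$. A member of $U$ lies in every $Q_j$. So if it is outside all of the sets $H_j\cap Q_j$, then it is outside $H$, and by (\ref{off}) it is in $U(A_0,W,F)$. Patching over the sets $H_j\cap Q_j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{described}]
If $\emptyset\notin\bG$, then $B=W$, and $\mathbb{S}=Tr$ by Lemma \ref{three}(c). Otherwise, apply Lemma \ref{induction}(2) with $\xi=1$, $A=B$, and $E=F=W$. By Lemma \ref{three}(a) and (b), $U=\mathbb{S}$ and $V=Tr\setminus\mathbb{S}$. So $\mathbb{S}\in\bG$.
\end{proof}

This completes the proof of Theorem B.

\section{Linear orderings}

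In this section, we prove Theorem C and show that it is sharp. By the proof of Lemma \ref{cells}, each interval $(a,b)$ of $M(T)$ contains all extensions of some node. So the blocks of $\cL(T)$ are densely ordered, there is no last block, and each infinite interval contains arbitrarily large blocks. In particular, the blocks are just the maximal chains of consecutive elements. Hence $\cL(T)$ determines $M(T)$ and, by (\ref{ext}), it determines $T$.

\subsection{Describing $\LL(K)$}

\begin{lem}\label{orders}
The class of orderings $\cN$ isomorphic to $\cL(T)$, for some ordered tree $T$, is effective $\Pi_5$. For such $\cN$, the oracle $\cN''$ uniformly computes a copy of $M(T)$.
\end{lem}

\begin{proof}
It is $\Pi_2$ to say that a tuple is a maximal chain of consecutive elements. So it is $\Pi_4$ to say that every element lies in a finite maximal chain of size at least $2$. If this holds, then $\cN''$ computes the ordering $M$ of these chains, labeled according to their sizes.

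For $x\in M$ of level $n+1$, call $y$ the \emph{parent} of $x$ if $y$ is the greatest element below $x$ of level at most $n$. This relation is $\Pi^0_1(M)$. Consider the following statements.
\begin{enumerate}
\item Exactly one element has level $0$.
\item Each $x$ of level $n+1$ has a parent. The parent has level $n$, and its label is implied by that of $x$.
\item For each $y$, the elements with parent $y$ form a non-empty dense ordering without endpoints.
\end{enumerate}
These are $\Pi^0_3(M)$, hence $\Pi^0_5(\cN)$, and they hold in every $M(T)$. Conversely, if they hold, then the parent function makes $M$ into an ordered tree $T$. Induction on the level of $\tau$ shows that (\ref{ext}) holds for the given ordering of $M$. So the extensions of each node form an interval starting at that node, and the given ordering is the lexicographic one. Thus $\cN\cong\cL(T)$.
\end{proof}

Suppose $I_\omega(K)$ is $X''$-effective $\Gamma_\alpha$. Given $\cN\cong\cL(T)$, apply the ordered case of Proposition \ref{upper} with $Y=(X\oplus\cN)''$. It shows that ``$\cN\in\LL(K)$'' is uniformly $\Gamma_\alpha$ relative to $Y$. Adding the $\Pi_5$ condition of Lemma \ref{orders}, we see that $\LL(K)$ is $X$-effective $\Gamma_{2+\alpha}$. This is one direction of Theorem C.

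\subsection{Pulling back sentences}

Let $r$ be the size of the block for the root. Call an ordering \emph{rich} if it consists of a first block of size $r$, followed by finite blocks ordered like $\mathbb{Q}$, and each infinite interval contains arbitrarily large blocks. Every $\cL(T)$ is rich.

The \emph{configuration} of a tuple in a rich ordering records the order of its entries, which entries share a block, and which lie in the first block. It also records, for each entry, the size of its block and its position in that block.

\begin{lem}\label{config}
Tuples with the same configuration, in rich orderings, satisfy the same $\Sigma_2$ and $\Pi_2$ formulas.
\end{lem}

\begin{proof}
Let $\bar a$ in $\cN$ and $\bar a'$ in $\cN'$ have the same configuration. We may enlarge the tuples so that they consist of whole blocks, including the first. The remaining elements then fall into corresponding infinite intervals without endpoints.

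Suppose $\cN\models\theta(\bar a,\bar u)$, where $\theta$ is $\Pi_1$. In each of the intervals of $\cN'$, match the entries of $\bar u$ from the corresponding interval of $\cN$ by consecutive elements of one large block. Call the resulting tuple $\bar u'$. Each interval determined by $\bar a',\bar u'$ either is empty or corresponds to an infinite interval determined by $\bar a,\bar u$. So every existential formula true of $\bar a',\bar u'$ is true of $\bar a,\bar u$, and $\cN'\models\theta(\bar a',\bar u')$. The lemma follows by symmetry.
\end{proof}

\begin{proof}[Completing the proof of Theorem C]
Suppose $\LL(K)$ is $X$-effective $\Gamma_{2+\alpha}$. By Theorem \ref{VB}, it is axiomatized by an $X$-computable $\Gamma_{2+\alpha}$ sentence $\varphi$. For $\vec\cA\in Mod(L)^\omega$, let $\cN_{\vec\cA}=\cL(T_{\vec\cA})$, using the ordered case of Proposition \ref{glue}. Then $\vec\cA\in I_\omega(K)$ iff $\cN_{\vec\cA}\models\varphi$. From $\vec\cA$, we can compute a copy of $\cN_{\vec\cA}$ together with the configuration of each tuple.

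Fix a computable rich ordering $\cN_0$, with computable configurations, in which the blocks of each finite size are dense. It realizes every configuration. By Lemma \ref{config}, we can decide whether an $X$-computable $\Pi_2$ formula holds of a tuple in $\cN_{\vec\cA}$ by evaluating it at a tuple with the same configuration in $\cN_0$. This uses only $\vec\cA$ and $X''$.

It follows that for an $X$-computable $\Sigma_3$ formula $\psi$, the set of $\vec\cA$ such that $\cN_{\vec\cA}\models\psi(\bar a)$ is $X''$-effective $\Sigma_1$, uniformly in $\psi$ and $\bar a$. By effective transfinite induction on $\beta\geq 1$, formulas that are $\Sigma_{2+\beta}$ or $\Pi_{2+\beta}$ give sets that are $X''$-effective $\Sigma_\beta$ or $\Pi_\beta$. Applying this to $\varphi$, we see that $I_\omega(K)$ is $X''$-effective $\Gamma_\alpha$.
\end{proof}

We obtain versions for orderings of both theorems of \cite{GK}.

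\begin{cor}\label{ScottLO}
Let $\alpha\geq 3$ be computable. Then $\cL_\cA$ has a computable $\Pi_{2+\alpha}$ Scott sentence iff $\cA$ has a $\emptyset''$-computable $\Pi_\alpha$ Scott sentence. If $\alpha$ is infinite, then $\cL_\cA$ has a computable $\Pi_\alpha$ Scott sentence iff $\cA$ does.
\end{cor}

\begin{proof}
Apply Theorems C and \ref{VB} to the isomorphism type of $\cA$. For infinite $\alpha$, we have $2+\alpha=\alpha$, so $\emptyset''$-effective $\Pi_\alpha$ sets are effective $\Pi_\alpha$.
\end{proof}

\begin{cor}\label{rankLO}
Let $L$ be the language of graphs, and let $\alpha\geq 1$ be $X$-computable. Then $\LL(Mod(L)^\alpha)$ is $X$-effective $\Pi_{2+2\alpha+2}$, and it is $\bP_{2+2\alpha+2}$-complete.
\end{cor}

\begin{proof}
Let $K=Mod(L)^\alpha$. Since $I(K)$ is $X$-effective $\Pi_{2\alpha+2}$, Theorem C gives the upper bound. If $\LL(K)$ were $\bS_{2+2\alpha+2}$, then $I_\omega(K)$, and hence $K$, would be $\bS_{2\alpha+2}$. This contradicts \cite[Section 4]{GK}. Completeness follows from Wadge's Lemma.
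\end{proof}

\subsection{Sharpness}

First, we show that Corollary \ref{ScottLO} fails for $\alpha=2$. This also shows that the formula $SR(\cL_\cA)=2+SR(\cA)$ for Scott ranks, stated in the arXiv version of \cite{GR}, needs the proviso $SR(\cA)\geq 2$.

\begin{prop}
No ordering $\cL_\cA$ has a $\Pi_4$ Scott sentence.
\end{prop}

\begin{proof}
Let $\sigma$ be a node at level $1$ of $T^<_\cA$, and let $\tau$ be a successor of $\sigma$. Let $y$ and $x$ be the first elements of their blocks. Take an automorphism of $T^<_\cA$ that moves $\sigma$ to the right, and let $h$ be the induced automorphism of $\cL_\cA$. The map that is the identity below $x$ and agrees with $h$ from $x$ on preserves configurations. By Lemma \ref{config}, every $\Sigma_3$ formula true of $(y,x)$ is true of $(y,h(x))$.

A whole block of level $1$ lies between $y$ and $h(x)$, and none lies between $y$ and $x$. So the orbit of $(y,x)$ is not $\Sigma_3$-definable. Now apply Theorem \ref{AKM}.
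\end{proof}

Next, we show that for finite $\alpha$, we cannot replace $\emptyset''$ by $\emptyset'$. Recall that a $\emptyset'$-computable $\Pi_n$ sentence is equivalent to a computable $\Pi_{n+1}$ sentence.

\begin{prop}
For each finite $n\geq 3$, there is a graph $\cA$ such that $\cL_\cA$ has a computable $\Pi_{n+2}$ Scott sentence, while $\cA$ has no computable $\Pi_{n+1}$ Scott sentence.
\end{prop}

\begin{proof}
For $y\in 2^\omega$, let $\cA_y$ be a disjoint union of cycles, one of length $2k+3+y(k)$ for each $k$. The copies of these graphs form an effective $\Pi_2$ class, and each copy of $\cA_y$ uniformly computes $y$.

Take an $(n+1)$-generic $z\leq_T\emptyset^{(n+1)}$. Since $z$ is $\Delta^0_n$ relative to $\emptyset''$, the set $\{z\}$ is $\emptyset''$-effective $\Pi_n$. So $\cA_z$ has a $\emptyset''$-computable $\Pi_n$ Scott sentence, and Corollary \ref{ScottLO} applies. If $\cA_z$ had a computable $\Pi_{n+1}$ Scott sentence, then $\{z\}$ would be effective $\Pi_{n+1}$. This is impossible, since an effective $\Pi_{n+1}$ set containing an $(n+1)$-generic is non-meager.
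\end{proof}

\section{Scott sentences of limit complexity}

In this section, we prove Theorem D. Fix a countable limit ordinal $\lambda$. By Theorems A and C, relativized, if one of $\cA$, $T_\cA$, $\cL_\cA$ has a $\Pi_\lambda$ Scott sentence, then all three do. (For trees, this is already in \cite{GR}, as is the corresponding boldface statement for orderings.) So $\TT(K_\lambda)$ and $\LL(K_\lambda)$ are as described in the theorem.

\subsection{The upper bound}

In any countable language, $\cA$ has a $\Pi_\lambda$ Scott sentence iff it has Scott rank at most $\lambda$ and, for all $\cB$,
\[
(\forall\beta<\lambda)\ \cA\leq_\beta\cB\ \Longrightarrow\ \cA\leq_{\lambda+1}\cB.
\]
For one direction, a $\Pi_\lambda$ sentence is a conjunction of sentences of complexity less than $\lambda$. For the other, the set of $\cB$ satisfying the left-hand side is $\bP_\lambda$, since $2\beta<\lambda$ for $\beta<\lambda$.

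Thus, having a $\Pi_\lambda$ Scott sentence is a coanalytic property. Let $K$ be the class of graphs of Scott rank at most $\lambda$. The classes $K_\lambda$, $\TT(K_\lambda)$, $\LL(K_\lambda)$ consist of the members with this property of the Borel classes $K$, $\TT(K)$, $\LL(K)$. So all three are coanalytic.

\subsection{The lower bound}

The embeddings reduce $K_\lambda$ to $\TT(K_\lambda)$ and $\LL(K_\lambda)$. Also, structures for any computable relational language can be turned into graphs computably, preserving the complexity of Scott sentences \cite[Proposition 1.10]{GK}. So it is enough to prove the result below. The idea is to make paths through a tree correspond to unstable $\lambda$-sequences, in the sense of \cite{GR}.

\begin{prop}
There is a continuous map taking each non-empty tree $S\subseteq\omega^{<\omega}$ to a structure $\cA_S$ that has a $\Pi_\lambda$ Scott sentence iff $S$ is well-founded.
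\end{prop}

\begin{proof}
Let $(\beta_m)_{m\in\omega}$ be an increasing sequence of non-zero ordinals with limit $\lambda$. Let $\mathcal{G}_m$ and $\mathcal{H}_m$ be the orderings $\omega^{\beta_m}$ and $\omega^{\beta_m}\cdot 2$. They are not isomorphic, they have Scott sentences of complexity less than $\lambda$, and $\mathcal{G}_m\equiv_{\beta_m}\mathcal{H}_m$; see \cite[Chapter 15]{AK}.

Our structures have an equivalence relation, whose classes we call \emph{components}. Unary predicates $V_{m,k}$, for $m,k\in\omega$, divide each component into \emph{slots}. We say that the slot given by $V_{m,k}$ is in \emph{row} $m$. A binary relation puts a linear ordering on each slot. For $s\in\omega^{\leq\omega}$, let $\cC_s$ be the component whose slot $(m,k)$ is a copy of $\mathcal{G}_m$ if $m<|s|$ and $s(m)=k$, and a copy of $\mathcal{H}_m$ otherwise. Let $\cA_S$ consist of infinitely many copies of $\cC_s$ for each $s\in S$. We can build $\cA_S$ continuously in $S$.

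Suppose $S$ is well-founded. Take the $\Pi_2$ axioms describing the division into components and ordered slots, together with the following statements.
\begin{enumerate}
\item For each $m$: every component agrees, up to isomorphism, with some $\cC_s$, $s\in S$, on the rows up to $m$.
\item For each $s\in S$: infinitely many components agree with $\cC_s$ on the rows up to $|s|$.
\end{enumerate}
Each instance mentions only finitely many rows, so it has complexity less than $\lambda$. The conjunction is a $\Pi_\lambda$ sentence true in $\cA_S$.

Consider a component in a model of this sentence. If every row $m$ contained a copy of $\mathcal{G}_m$, then by (1) the positions of these copies would form a path through $S$. So there is a first row $m$ with no copy of $\mathcal{G}_m$. By (1) again, the component is a copy of $\cC_s$ for some $s\in S$ of length $m$. By (2), each such $\cC_s$ occurs infinitely often. So the sentence is a Scott sentence for $\cA_S$.

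Now suppose $S$ has a path $f$. Let $\cB$ be $\cA_S$ with one added component $\cC_f$. Then $\cB\not\cong\cA_S$. For each $m$, the components $\cC_f$ and $\cC_{f\restriction m}$ differ only in rows $m$ and higher. Playing the back-and-forth game separately on each slot, we get
\[
\cB=\cA_S\sqcup\cC_f\ \equiv_{\beta_m}\ \cA_S\sqcup\cC_{f\restriction m}\cong\cA_S.
\]
So $\cB$ satisfies every $\Pi_\lambda$ sentence true in $\cA_S$, and $\cA_S$ has no $\Pi_\lambda$ Scott sentence.
\end{proof}

Since the well-founded trees form a complete coanalytic set, this completes the proof of Theorem D.

\end{document}
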